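\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ZZ}{{\cal Z}}
\newcommand{\NN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\qed}{\begin{flushright}$\Box$\end{flushright}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\begin{document}
\title{Algebraic level surfaces, Painlev\'e transcendents, and twistor theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of the dispersionless KP and $SU(\infty)$ Toda equations which are
constant on algebraic surfaces are studied in all degrees. The twistor spaces of
the central quadric solutions are characterised. Level surfaces in general position
are shown to have degree at most two, while special surfaces of arbitrarily high
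degree are constructed from the first and third Painlev\'e transcendents.
The same method produces solutions of both equations from rank two Schlesinger
systems with any number of poles.
\end{abstract}

\section{Introduction}
Let $u$ be a holomorphic function of $X^i=(x,y,t)$ which satisfies
\begin{equation}\label{pde}
\frac{\p}{\p X^i}\Big(\eta^{ij}(u)\frac{\p u}{\p X^j}\Big)=0,
\end{equation}
with $\eta$ symmetric. The hyper-surface ansatz of Dunajski \cite{D03} requires
$u$ to be given implicitly by
\begin{equation}\label{ansatz}
Q(x,y,t,u)=0,
\end{equation}
where $Q$ is a polynomial in $(x,y,t)$ whose coefficients are functions of $u$.
This replaces the PDE by an overdetermined system of ODEs, without the use of a
symmetry group. We shall consider two integrable cases of (\ref{pde}), the
dispersionless Kadomtsev--Petviashvili and the $SU(\infty)$ Toda equations
\[
\mbox{(dKP)}\quad (u_t-uu_x)_x-u_{yy}=0,\qquad\qquad
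\mbox{(Toda)}\quad u_{xy}+(e^u)_{tt}=0 .
\]

The ansatz has been worked out for central quadrics, where it leads to
\begin{equation}\label{quadric}
(X-X_0)^T{\bf N}(u)^{-1}(X-X_0)=C,\qquad g\dot{\bf N}=\eta,\qquad
g^2\det{\bf N}=\mbox{const}\neq0 .
\end{equation}
Here $X_0$ and $C$ are constant, ${\bf N}$ is symmetric, $g=g(u)$, and a dot denotes
$\p/\p u$. Following \cite{DT02,FHZ12,DP21} we take this system as the definition of
a {\em quadric solution}. It is solved by hyper-elliptic integrals for the Laplace
equation \cite{D03}, by Painlev\'e III for Toda \cite{T95}, and by Painlev\'e I or II
for dKP \cite{DT02}. The integrable equations (\ref{pde}) were classified in
\cite{FHZ12}, and between them they give all six Painlev\'e equations.
For more recent work see \cite{DP21,HPK26}.

Two problems are left by \cite{D03}. The first, which is the stated motivation of that
paper, is to characterise the twistor spaces of the quadric solutions of Toda and dKP.
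The second is to find out what the ansatz (\ref{ansatz}) gives in higher degree.
Algebraic solutions, such as those of \cite{KG89,K94}, satisfy it automatically,
so the question concerns transcendental ones. All examples with Painlev\'e coefficients
which we have found in the literature have degree two.

In the next section we recall the twistor description of both equations.
In Section 3 we solve the first problem: quadric solutions correspond to flat
$sl(2,\C)$ bundles over the twistor space with a holomorphic moment map
(Theorem \ref{th_twistor}). In Section 4 we show that level surfaces in general
position have degree at most two (Theorem \ref{th_rigid}). Section 5 contains the main
result, which says that this fails completely for special surfaces. Every solution of
Painlev\'e I gives solutions of dKP constant on irreducible surfaces of arbitrarily high
degree, and Painlev\'e III of types $D_7$ and $D_8$ does the same for Toda
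(Theorem \ref{th_main}). In Section 6 the construction is extended to
Painlev\'e VI and to Schlesinger systems with any number of poles
(Theorem \ref{th_schles}). Section 7 gives explicit solutions constant on Steiner
quartics, and the Appendix deals with a formal series used in Section 5.
We do not classify all solutions with algebraic level sets.

The link between quadrics, generalised Nahm equations and isomonodromy is due to
\cite{T95,DT02,C14}. The device of freezing the higher times of the dispersionless
hierarchy is taken from Krichever's algebraic orbits \cite{K94}. The new step is to apply
it to meromorphic sections of an isomonodromic bundle.

\section{Twistor description}
Introduce a potential $w$, and write the two equations as
\begin{equation}\label{system}
\begin{array}{lll}
\mbox{(dKP)}& w_x=u_y,& w_y=u_t-uu_x,\\
\mbox{(Toda)}& w_t=u_x,& w_y=-(e^u)_t .
\end{array}
\end{equation}
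Let $U\subset\C^3$ be a small ball and let $\la\in\CP^1$. A prime will denote $\p/\p\la$.
The system (\ref{system}) is equivalent to $\Om\wedge\Om=0$, where \cite{K94,TT95,DMT01}
\begin{equation}\label{Omega}
\begin{array}{ll}
\mbox{(dKP)}&\Om=\d\la\wedge\d x+\d(\la^2/2+u)\wedge\d y+\d(\la^3/3+u\la+w)\wedge\d t,\\
\mbox{(Toda)}&\Om=\d(\la+w)\wedge\d x+\d(e^u/\la)\wedge\d y+\la^{-1}\d\la\wedge\d t .
\end{array}
\end{equation}
Equivalently $\Om=\d K_i\wedge\d X^i+\omega$, with
\begin{equation}\label{K}
\begin{array}{lll}
\mbox{(dKP)}&K=(\la,\ (\la^2+u)/2,\ \la^3/3+u\la),&\omega=\d w\wedge\d t+\frac12\d u\wedge\d y,\\[2pt]
\mbox{(Toda)}&K=(\la,\ e^u/\la,\ \ln\la-u/2),&\omega=\d w\wedge\d x+\frac12\d u\wedge\d t .
\end{array}
\end{equation}
On solutions $\omega$ is the flux form, that is the contraction of
$\eta^{ij}u_j\p_i$ with $\d x\wedge\d y\wedge\d t$. The three functions $K_i'$ of $\la$
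are linearly independent, and in both cases
\begin{equation}\label{cross}
\varepsilon^{jkl}K_k'\dot K_l=\eta^{ji}K_i' .
\end{equation}

The kernel of $\Om$ is spanned by the Lax pair
\[
\begin{array}{lll}
\mbox{(dKP)}&V_1=\p_y-\la\p_x+u_x\p_\la,&V_2=\p_t-(\la^2+u)\p_x+(\la u_x+w_x)\p_\la,\\
\mbox{(Toda)}&V_1=\p_x-\la\p_t+\la u_x\p_\la,&V_2=\p_y+\la^{-1}e^u\p_t+(e^u)_t\p_\la .
\end{array}
\]
This distribution extends holomorphically over the poles of $\Om$. For dKP a frame at
$\la=\infty$ is $(\la^{-1}V_1,\,V_1-\la^{-1}V_2)$. For Toda a frame is
$(\la^{-1}V_1,V_2)$ at $\la=\infty$, and $(V_1,\la V_2)$ at $\la=0$.
The twistor space $\ZZ$ is the space of leaves \cite{W90,DMT01}. It is a complex surface,
and the images of the spheres $\{X\}\times\CP^1$ are the twistor lines. We work near one
such line, so the leaves may be taken to be simply connected. The form $\Om$ descends to a
symplectic form on $\ZZ$, with poles along a curve $D$.

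The coordinates $X^i$ leave one more trace on $\ZZ$. Set
\[
\Lambda=\la^3/3+u\la\quad\mbox{(dKP)},\qquad\Lambda=\la+e^u/\la\quad\mbox{(Toda)} .
\]
The frames listed above send $\Lambda$ to holomorphic functions. Integrating along the leaves,
we see that $\Lambda$ is locally the sum of a holomorphic function and a meromorphic function
on $\ZZ$. The sheaf
\[
\NN=\{\mbox{holomorphic one-forms}\}+\{\mbox{holomorphic functions}\}\,\d\Lambda
\]
is therefore defined both on $U\times\CP^1$ and on $\ZZ$. A one-form on $\ZZ$ belongs to
$\NN$ if and only if its pull-back does.

\begin{lemma}\label{sections}
The global sections of $\NN$ on $U\times\CP^1$ are the forms $\phi^i\d K_i+\phi_0$, where
$\phi^i$ are functions on $U$ and $\phi_0$ is a one-form on $U$.
\end{lemma}
{\bf Proof.} For dKP, up to forms holomorphic at infinity, the $\d K_i$ are equal to
$\la^{-2}\d\Lambda$, $(\la^{-1}-u\la^{-3})\d\Lambda$ and $\d\Lambda$. For Toda the polar parts of
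$\d K_1$ and $\d K_2$ are those of $\d\Lambda$ at $\infty$ and $0$, and the polar parts of $\d K_3$ are
those of $\la^{-1}\d\Lambda$ and $-\la e^{-u}\d\Lambda$. Thus $\d K_i\in\NN$.

The one-forms on $\CP^1$ with poles bounded by those of $\Lambda'\d\la$ are spanned by
$K_i'\d\la$. So from any global section we can subtract $\phi^i\d K_i$ to remove its $\d\la$
component. A section of $\NN$ with no $\d\la$ component is holomorphic, and so comes from $U$.
\qed

The next lemma is a standard way of recognising solutions \cite{K94,TT95}.
\begin{lemma}\label{recognise}
Let $\Om$ be a two-form, rational in $\la$, such that $\Om\wedge\Om=0$. Suppose that it is
holomorphic on $U\times\C$ (dKP) or on $U\times\C^*$ (Toda), and that its Laurent expansion at
$\la=\infty$ is $\d L\wedge\d M$ for formal series
\begin{equation}\label{LM}
\begin{array}{lll}
\mbox{\em(dKP)}&L=\la+u\la^{-1}+w\la^{-2}+\ldots,&M=P(L)+tL^2+yL+x+O(L^{-1}),\\
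\mbox{\em(Toda)}&L=\la+w+O(\la^{-1}),&M=P(L)+x+tL^{-1}+O(L^{-2}),
\end{array}
\end{equation}
where $P$ is a polynomial with constant coefficients. In the Toda case suppose also that
\begin{equation}\label{atzero}
\Om-\d(e^u/\la)\wedge\d y-\la^{-1}\d\la\wedge\d\tilde t\quad\mbox{is holomorphic at }\la=0
\end{equation}
for some function $\tilde t$ on $U$. Then $(u,w)$ solves {\em(\ref{system})}.
\end{lemma}
{\bf Proof.} The polynomial $P$ drops out of $\d L\wedge\d M$. For dKP the polynomial parts of
$L$, $L^2/2$ and $L^3/3$ are the three functions in (\ref{Omega}). The difference between $\Om$ and
(\ref{Omega}) is then polynomial in $\la$ and $O(\la^{-1})$, so it vanishes.

For Toda the $\d\la$ components of this difference are $O(\la^{-2})$ at infinity and $O(\la^{-1})$
at zero. The other components are $O(\la^{-1})$ at infinity and bounded at zero. So the difference
vanishes again.
\qed

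\section{Twistor spaces of the quadric solutions}
Identify $sl(2,\C)$ with $\C^3$, equipped with its scalar and vector products.
The orbit ${\cal O}_C=\{\mu\neq0,\ \mu\cdot\mu=C\}$ carries the invariant symplectic form $\varpi$
defined by $\varpi(\xi\times\mu,v)=\xi\cdot v$.

\begin{theo}\label{th_twistor}
Let $u$ be a non-constant solution of dKP or Toda whose level sets are not planes. Near a generic
point the following are equivalent.
\begin{enumerate}
\item $u$ is a quadric solution.
\item The twistor space carries a rank three holomorphic $SO(3,\C)$ bundle, trivial on the twistor
lines, together with
\begin{itemize}
\item a flat meromorphic connection $\nabla$ whose connection forms in holomorphic frames belong
to $\NN$, and
\item a holomorphic section $\mu$, with $\mu\cdot\mu=C$ constant, which in every flat frame is a
symplectic map from $(\ZZ\setminus D,\Om)$ to $({\cal O}_C,\varpi)$.
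\end{itemize}
\end{enumerate}
\end{theo}
{\bf Proof.} We start with two calculations on $U\times\CP^1$. Let $\nabla=\d+\cA\times$, where
$\cA=\Phi^i\d K_i+\cA_0$, and the vectors $\Phi^i$ and the vector-valued one-form $\cA_0$ are defined on $U$.
Put $\nabla_0=\d+\cA_0\times$. By (\ref{cross}) the $\d\la$ components of the curvature vanish if and only if
\[
\nabla_0\Phi^i=\tfrac12\eta^{ij}\varepsilon_{jkl}\,\Phi^k\times\Phi^l\,\d u .
\]
When this holds, the remaining components reduce to the curvature of $\nabla_0$. Thus $\nabla$ is flat
exactly when there is a gauge in which $\cA_0=0$, the $\Phi^i$ depend only on $u$, and
\begin{equation}\label{nahm}
\dot\Phi^i=\tfrac12\eta^{ij}\varepsilon_{jkl}\,\Phi^k\times\Phi^l .
\end{equation}
The Gram matrix ${\bf N}^{ij}=\Phi^i\cdot\Phi^j$ and $\Delta=\Phi^1\cdot(\Phi^2\times\Phi^3)$ then satisfy
\begin{equation}\label{gram}
\dot{\bf N}=2\Delta\,\eta,\qquad\Delta^2=\det{\bf N}.
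\end{equation}

Next, in this gauge, let $\mu:U\to{\cal O}_C$ be any map. Let $\tilde\Om$ be the two-form
$\tilde\Om(V,W)=\varpi(\nabla_V\mu,\nabla_W\mu)$. It is the pull-back of $\varpi$ by the components of $\mu$ in
a flat frame, so $\tilde\Om\wedge\tilde\Om=0$. Expanding, and using
$\cA(V)\times\cA(W)=-\d\cA(V,W)$, we find
\begin{equation}\label{moment}
\tilde\Om=\mu^*\varpi-\d(\cA\cdot\mu)=\d K_i\wedge\d(\Phi^i\cdot\mu)+\mu^*\varpi .
\end{equation}

Assume (2), and pull the bundle back to $U\times\CP^1$. It is trivial there, and $\mu$ does not depend
on $\la$. By Lemma \ref{sections} the calculations above apply. Comparing the $\d\la$ components of
$\tilde\Om=\Om$ gives $\Phi^i\cdot\mu=X^i-X_0^i$ for a constant $X_0$. If $\Delta$ vanished identically,
the level sets would be planes. So ${\bf N}$ is generically invertible, and $\mu\cdot\mu=C$ is the quadric in
(\ref{quadric}). The other two equations in (\ref{quadric}) follow from (\ref{gram}) with $g=1/(2\Delta)$.

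Now assume (1). Rescaling ${\bf N}$ and $C$ by a constant, we can arrange $g^2\det{\bf N}=1/4$.
Solve (\ref{nahm}) with initial values whose Gram matrix is ${\bf N}$ and whose determinant is $1/(2g)$.
By uniqueness for (\ref{gram}) the Gram matrix is ${\bf N}$ for all $u$. Define $\mu$ by
$\Phi^i\cdot\mu=X^i-X_0^i$, so that $\mu\cdot\mu=C$. By (\ref{moment}), $\tilde\Om-\Om=\mu^*\varpi-\omega$ is a
two-form on $U$. Both $\Om$ and $\tilde\Om$ have zero square, so
\[
K_i'\,\d X^i\wedge(\mu^*\varpi-\omega)=0\qquad\mbox{for all }\la .
\]
Hence $\tilde\Om=\Om$.

It remains to descend to $\ZZ$. Since $\cA\in\NN$, the connection is holomorphic along the leaves, including
those in the polar fibres. The frames which are parallel along the leaves define a holomorphic bundle over
$\ZZ$, trivial on the lines. In such a frame the connection form is still in $\NN$, and by flatness it is
pulled back from $\ZZ$. Finally $\tilde\Om=\Om$ has rank two and $\varpi$ is non-degenerate, so $\nabla\mu$
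vanishes on the leaves. Therefore $\mu$ is a holomorphic section over $\ZZ$.
\qed
{\bf Remarks}
\begin{enumerate}
\item The components of $\mu$ are Hamiltonians for a locally transitive action of $sl(2,\C)$ on
$\ZZ\setminus D$. In contrast to the linear case \cite{D03}, this action is twisted by a flat connection.
The restrictions of $\nabla$ to the lines form an isomonodromic family, as in Hitchin's treatment of
$SU(2)$ invariant metrics \cite{H95}, and this accounts for the Painlev\'e equations.
\item Some marking such as $\Lambda$ is unavoidable, because the point symmetries of the two equations
do not preserve the class of quadrics.
\end{enumerate}

\section{Level surfaces in general position}
The planes $t=\mbox{const}$ for dKP, and $x=\mbox{const}$ for Toda, are null with respect to $\eta(u)$ for
every $u$. We call them the {\em special planes}. Recall that a pencil of plane sections of a smooth surface is
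a Lefschetz pencil if its axis is transverse to the surface, and each singular member has a single node.

\begin{theo}\label{th_rigid}
Let $u$ be a solution of dKP or Toda of the form {\em(\ref{ansatz})}, with $Q$ of degree $N$. Suppose that
\begin{enumerate}
\item the surfaces $\Sigma_u=\{Q=0\}\subset\CP^3$ are smooth, and have no curve in common;
\item the special planes cut out a Lefschetz pencil on $\Sigma_u$, in which the section at infinity is smooth.
\end{enumerate}
Then $N\leq2$.
\end{theo}
{\bf Proof.} We write the proof for dKP. For Toda replace $t$ by $x$. Put $W=\eta^{ij}Q_iQ_j$. The restriction of
the flux form to $\Sigma_u$ is
\[
\omega=-S\,\frac{\d x\wedge\d y\wedge\d t}{\d Q},\qquad S=\frac{W}{Q_u}.
\]

We claim that, for generic $u$, $S$ is a holomorphic section of ${\cal O}(N-2)$ on $\Sigma_u$.
Consider the projection from the threefold $\{Q=0\}$ in $(X,u)$-space to $\C^3$. It is ramified along $Q_u=0$.
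A component of this divisor on which $u$ is not constant cannot be contracted, since the $\Sigma_u$ have no
common curve. At its generic point the projection is therefore $(z_1,z_2,z_3)\mapsto(z_1^\nu,z_2,z_3)$ in suitable
coordinates. The first derivatives of $u$ on $\C^3$ are $O(z_1^{1-\nu})$, so
$\omega=F\,\d z_2\wedge\d z_3$ plus a holomorphic form. As $\omega$ is closed, $\p F/\p z_1$ is holomorphic, and so is
$F$. Thus $S$ has no poles on the affine surface. The curve at infinity is irreducible and moves with $u$, so
$Q_u$ does not vanish on it. This proves the claim.

Suppose that $N\geq3$, and fix a generic $u$. The section at infinity is smooth, so the Gauss map
$(Q_x:Q_y:Q_t)$ is a finite morphism $\Sigma_u\to\CP^2$. The divisor $W=0$ is the pre-image of the null conic, and is
the sum of the non-empty divisors $S=0$ and $Q_u=0$. Each of these maps onto the conic, so each contains a point
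where the tangent plane is special. Such a point is a node of the pencil. The Gauss map is a local isomorphism
there, so the divisor $W=0$ is smooth, and the point lies on only one of the two parts. We obtain two nodes with
\[
S(p_1)=0,\quad Q_u(p_1)\neq0,\qquad\qquad S(p_2)\neq0 .
\]

Let $\Gamma_t$ be the plane sections, and let $\sigma=\omega/\d t$ be the induced one-form on $\Gamma_t$. It has at most
simple poles, at the $N$ base points. The residues involve only the top degree terms of $S$ and $Q$, and do not depend on $t$.
Near $p_1$ the equation $Q=0$ defines a holomorphic solution $u$, which has a local potential $w$. By (\ref{K})
we have $\sigma=\pm\d w$ there. So the period of $\sigma$ over the vanishing cycle of $p_1$ is identically zero, and
the same holds for every cycle in its monodromy orbit.

The derivative in $t$ of the cohomology class of $\sigma$ has no residues, so it lies in $H^1(\Gamma_t)$.
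By Lefschetz theory \cite{V03} the vanishing cycles are conjugate up to sign, and they span $H_1(\Gamma_t)$ because
$b_1(\Sigma_u)=0$. Hence this derivative is zero. All periods of $\sigma$ on the punctured curves are then constant,
and so invariant under monodromy. The genus of $\Gamma_t$ is positive, so the vanishing cycle of $p_2$ has non-zero
intersection with some other cycle. The Picard--Lefschetz formula now shows that the period of $\sigma$ over this
vanishing cycle is zero. But as $\Gamma_t$ degenerates, that period tends to a non-zero multiple of $S(p_2)$.
This is a contradiction.
\qed

\section{Level surfaces of arbitrarily high degree}
When $C=0$ the moment map of Theorem \ref{th_twistor} is locally the square of a section $f$ of a rank two bundle.
We shall keep the connection, and allow $f$ to have a pole at $\la=\infty$.

\begin{theo}\label{th_main}
Let $n\geq1$ and $N=2^{n+1}$. Let $q(u)$ be any solution of
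\begin{equation}\label{painleve}
\begin{array}{ll}
\mbox{\em(dKP)}&\ddot q=6q^2+2u,\\[3pt]
\mbox{\em(Toda)}&\ddot q=\dot q^2/q-2q^2+2\alpha e^u-4\beta e^{2u}/q,
\end{array}
\end{equation}
where $\alpha,\beta$ are constants. There is a polynomial $Q$ in $(x,y,t)$, with coefficients rational in
$u,e^u,q,\dot q$ and depending on $n-1$ arbitrary constants, which has the following properties.
\begin{enumerate}
\item Near a generic point, $Q=0$ defines a solution $u(x,y,t)$ of the corresponding PDE.
\item $Q$ is irreducible for generic $u$.
\item For dKP, $Q$ is monic of degree $N$ in $x$, and the coefficient of $x^{N-1}y$ is $Nq$.
For Toda, $Q$ is monic of degree $N$ in $y$, and the coefficient of $y^{N-1}t$ is $Ne^{-u}q$.
\end{enumerate}
\end{theo}
{\bf Proof.}
{\em The connection.} Let $\nabla=\d-A\,\d\la-B\,\d u$, where $A=\la^r(A_0+A_1\la^{-1}+A_2\la^{-2})$ and
\begin{equation}\label{A}
A_0=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
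A_1=\begin{pmatrix}0&1\\a&0\end{pmatrix},\qquad
A_2=\begin{pmatrix}b&c\\\delta&-b\end{pmatrix}.
\end{equation}
For dKP take
\[
r=2,\qquad(a,b,c,\delta)=(q,\ \dot q/2,\ -q,\ q^2+u),\qquad B=\begin{pmatrix}0&1\\\la+2q&0\end{pmatrix}.
\]
This is the Jimbo--Miwa pair \cite{JM81}, and $\nabla$ is flat by (\ref{painleve}). For Toda take $r=0$,
$B=-A_2/\la-qA_0$, and
\begin{equation}\label{todaentries}
c=q,\qquad b=(q-\dot q)/2,\qquad\delta=(\beta e^{2u}-b^2)/q,\qquad a=(\alpha e^u-\delta)/q .
\end{equation}
Here flatness is the system
\[
\dot a=2b,\qquad\dot q=q-2b,\qquad\dot b=b+\delta-aq+q^2,\qquad\dot\delta=\delta+2b(a-q).
\]
It has first integrals $\alpha=e^{-u}(\delta+aq)$ and $\beta=e^{-2u}(b^2+q\delta)$, and reduces to (\ref{painleve}).
In both cases $b\not\equiv0$, because neither $q=\mbox{const}$ (dKP) nor $q=\mbox{const}\cdot e^u$ (Toda) is a solution.

\medskip\noindent
{\em The two-form.} Put $\la=k^2$, and define a polynomial vector $f=(f_1,f_2)^T$ by
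\[
\Gamma(k)=k^{n+1}+\gamma_1k^n+\ldots+\gamma_{n+1}=kf_1(\la)+f_2(\la).
\]
Write $\langle f,g\rangle=f_1g_2-f_2g_1$. On the space with coordinates $(\la,u,\gamma_1,\ldots,\gamma_{n+1})$ set
\begin{equation}\label{theta}
\theta=\langle\nabla f,f\rangle,\qquad\Om=-\d\theta=2(\nabla f)_1\wedge(\nabla f)_2 .
\end{equation}
The last equality uses flatness, and shows that $\Om\wedge\Om=0$. The $\d\la$ component of $\theta$ is
\begin{equation}\label{H}
H=\la^{r-1}\Big[\Big(\la+a+\frac\delta\la\Big)f_1^2-\frac{2b}\la f_1f_2-\Big(1+\frac c\la\Big)f_2^2\Big]
-\langle f,f'\rangle .
\end{equation}

Give $\gamma_j$ weight $j$, give $k$ weight one, and give functions of $u$ weight zero. We write $O_s$ for a formal
series, polynomial in $\gamma$, all of whose monomials have weight at most $s$. Thus $f_1$ and $f_2$ have weights $n$ and
$n+1$. Let $R$ be the formal parallel endomorphism of Lemma \ref{formal}, and let $h=\langle f,Rf\rangle$. With
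\[
E=\la f_1^2-f_2^2=-\Gamma(k)\Gamma(-k)=(-1)^n\la^{n+1}+\ldots
\]
we have
\begin{equation}\label{weights}
H=\la^{r-1}E+O_{2n+2r-1},\qquad h=k^{-1}E+O_{2n}.
\end{equation}
In particular $h$ is an invertible series in odd powers of $k$, with leading term $(-1)^nk^{2n+1}$.

Since $R$ is trace-free and parallel, $\d h=2\langle\nabla f,Rf\rangle$. Therefore
\[
\d h\wedge\theta=-2h\,(\nabla f)_1\wedge(\nabla f)_2=h\,\d\theta,
\]
and $\theta/h$ is closed. Let $\varphi=\int(H/h)\,\d\la$, integrated term by term. Only odd powers of $k$ occur, so
there is no logarithm. The closed form $\theta/h-\d\varphi$ has no $\d\la$ component, so it is independent of $\la$.
It is also odd in $k$, so it vanishes. By (\ref{weights}), $H/h=k^{2r-1}(1+O_{-1})$. We can therefore define Laurent series
in $\la^{-1}$ by
\[
\varphi=\frac{L^{r+1/2}}{r+1/2},\qquad L=\la(1+O_{-1}),\qquad M=hL^{r-1/2},
\]
and then
\[
\theta=M\,\d L,\qquad\Om=\d L\wedge\d M .
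\]
For dKP we need $L$ more precisely. By (\ref{H}) and the last part of Lemma \ref{formal},
\[
H=\langle f,Af\rangle+O_{2n-1},\qquad h=(-\det A)^{-1/2}\langle f,Af\rangle+O_{2n-4}.
\]
Also $-\det A=\la^3+u\la+O(1)$. Hence $H/h=k^3(1+\frac12u\la^{-2}+O_{-5})$, and
\begin{equation}\label{Ldkp}
L=\la(1+u\la^{-2}+O_{-5})=\la+u\la^{-1}+O(\la^{-2}).
\end{equation}
So in both cases $L$ has the form (\ref{LM}).

\medskip\noindent
{\em The coordinates.} Expand $M=(-1)^nL^{n+r}+\sum_{j\geq1}m_jL^{n+r-j}$. Since $H=ML'$,
\begin{equation}\label{mj}
m_j=[\la^{-1}]\,\big(HL^{j-n-r-1}\big),
\end{equation}
where $[\la^i]$ denotes the coefficient of $\la^i$. Each $m_j$ is a polynomial in $\gamma$ and in $a,b,c,\delta$,
of weight at most $2j$. Its part of weight $2j$ is $m_j^0=[\la^{n+1-j}]E$. We impose
\begin{equation}\label{constraints}
m_1=\tau_1,\quad\ldots,\quad m_{n-1}=\tau_{n-1}
\end{equation}
with arbitrary constants $\tau_j$, and define $x,y,t$ and an auxiliary function $\xi$ by
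\[
\begin{array}{llll}
\mbox{(dKP)}&t=m_n,&y=m_{n+1},&x=\xi=m_{n+2},\\
\mbox{(Toda)}&x=m_n,&t=m_{n+1},&-e^uy=\xi=[\la^{-2}]H .
\end{array}
\]
Modulo terms of weight at most $2n$ we have $m_{n+1}\equiv[\la^{r-1}]H$ and $\xi\equiv[\la^{r-2}]H$. For Toda these are
equalities, and for dKP they follow from (\ref{Ldkp}) and (\ref{mj}). Using $f(0)=(\gamma_n,\gamma_{n+1})^T$ in (\ref{H}),
we find
\begin{equation}\label{zeta}
m_{n+1}\equiv-\gamma_{n+1}^2,\qquad\zeta:=\xi-c\,m_{n+1}\equiv-2b\,\gamma_n\gamma_{n+1}.
\end{equation}

\medskip\noindent
{\em Elimination.} The polynomials $m_1^0,\ldots,m_{n+1}^0$ vanish simultaneously only at $\gamma=0$. Therefore $\C[\gamma]$ is
a free module over $\C[m_1^0,\ldots,m_{n+1}^0]$, of rank $\prod_j(2j/j)=N$. Choose a weighted homogeneous basis. By induction
on the weight, it is also a basis over the polynomials in $m_1,\ldots,m_{n+1}$, with coefficients polynomial in
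$a,b,c,\delta$. Let
\[
Q=\zeta^N-(\mbox{tr}\,\zeta)\,\zeta^{N-1}+\ldots
\]
be the characteristic polynomial of multiplication by $\zeta$, restricted to (\ref{constraints}). It is a polynomial in
$\zeta,m_n,m_{n+1}$, to which we give weights $2n+1$, $2n$, $2n+2$. Its weight is at most $N(2n+1)$. Its top weight part $Q^0$
is the characteristic polynomial of $-2b\gamma_n\gamma_{n+1}$ for the homogeneous equations
\[
-\Gamma(k)\Gamma(-k)=(-1)^n\la^{n+1}+m_n\la+m_{n+1}.
\]
Let $\la_0,\ldots,\la_n$ be the roots of the right hand side. The $N$ solutions are $\Gamma=\prod_i(k-k_i)$, with
$k_i=\pm\sqrt{\la_i}$. They satisfy $\gamma_n\gamma_{n+1}=\Gamma'(0)\Gamma(0)=m_{n+1}\sum_ik_i^{-1}$, where the derivative is taken in $k$. So
\[
Q^0=\prod_{\rm signs}\Big(\zeta+2b\,m_{n+1}\sum_{i=0}^n\pm\la_i^{-1/2}\Big).
\]

Consider the monodromy as $(m_n,m_{n+1})$ varies. It is transitive on the $\la_i$, because the equation for $\la$ is linear
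in $m_{n+1}$ and hence irreducible. A small loop around $m_{n+1}=0$, with $m_n\neq0$, fixes all the $\la_i$ and changes the sign
of exactly one square root. By conjugation, every single sign change belongs to the monodromy group. The group is thus transitive
on the $N$ factors. For $b\neq0$ the factors are distinct: an identity $\sum_{i\in I}\pm\la_i^{-1/2}=0$ with $I$ non-empty would
not survive a single sign change. Therefore $Q^0$ is irreducible. A factorisation of $Q$ would give one of $Q^0$, so $Q$ is irreducible too.

The trace of $\zeta$ has weight at most $2n+1$, so it does not involve $m_{n+1}$. After substituting $\zeta=\xi-c\,m_{n+1}$,
the coefficient of $\xi^{N-1}m_{n+1}$ in $Q$ is therefore $-Nc$. Write $Q$ in terms of $(x,y,t)$, and in the Toda case divide it by
$e^{Nu}$. This gives (2) and (3).

\medskip\noindent
{\em The PDE.} The coefficient displayed in (3) is not constant, since $b\not\equiv0$. So $Q_u$ is a non-zero polynomial of degree
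less than $N$ in $x$ (dKP) or $y$ (Toda), and is not divisible by $Q$. Choose a point of the threefold (\ref{constraints}) in
$(u,\gamma)$-space at which $Q_u\neq0$ and the $N$ roots of $Q$ are distinct. The second condition makes $(u,m_n,m_{n+1})$ local
coordinates on the threefold. The first allows us to replace them by $(x,y,t)$.

The restriction of $\Om$ to this threefold is polynomial in $\la$ for dKP, and is a Laurent polynomial for Toda. It satisfies (\ref{LM}).
In the Toda case, modulo forms holomorphic at $\la=0$,
\[
A\,\d\la+B\,\d u\equiv-e^{-u}A_2\,\d(e^u/\la)+A_1\,\d\la/\la .
\]
Hence $\theta\equiv y\,\d(e^u/\la)+\tilde t\,\d\la/\la$ for some function $\tilde t$, which gives (\ref{atzero}).
Lemma \ref{recognise} proves (1).
\qed
{\bf Remarks}
\begin{enumerate}
\item The first equation in (\ref{painleve}) is Painlev\'e I. In the variable $e^u$ the second is Painlev\'e III, of type $D_7$ if
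$\beta\neq0$, and of type $D_8$ if $\beta=0\neq\alpha$ \cite{OKSO06}.
\item A monic irreducible polynomial is determined by its zero set, so by (3) the function $q$ can be read off from the level sets of
$u$. The dependence on $q$ is therefore genuine. In particular none of the dKP solutions is algebraic, since no solution of
Painlev\'e I is a classical function \cite{N88}.
\item The nilpotency of $A_0$ is what keeps logarithms out of $L$. We do not know whether Painlev\'e II, or the generic
Painlev\'e III, occurs in unbounded degree.
\end{enumerate}

\section{The Schlesinger equations}
So far the connection has been singular only along the poles of $\Om$. If we no longer ask for algebraic level sets, it may have
any number of further poles. Let
\[
\nabla=\d-\sum_jA_j\,\d\ln(\la-\la_j),\qquad0\neq A_j\in sl(2,\C),
\]
be flat on the space of $\la$ and the $\la_j$. This means that the $A_j$ solve the Schlesinger equations. For dKP there are $\ell$ free
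poles $\la_1,\ldots,\la_\ell$. For Toda there is one more, fixed at $\la_0=0$. The {\em ends} are $\la=\infty$ and, for Toda, $\la=0$.

Assume that the residue at each end has eigenvalues $\pm\vartheta$ with $2\vartheta\notin\mathbb Z$. Near that end there is then a flat
frame $G\,\mbox{diag}(\la^\vartheta,\la^{-\vartheta})$, with $G$ holomorphic and $\det G=1$. Fix $m\geq3$. Let $f$ be a vector polynomial of
degree $m$ (dKP), or a Laurent polynomial with powers from $-m$ to $m$ (Toda). At each end put $g=G^{-1}f$, and at infinity require
\[
g_1=\la^m+O(\la^{m-2})\quad\mbox{(dKP)},\qquad g_1=\la^m+O(\la^{m-1})\quad\mbox{(Toda)}.
\]
These are affine conditions on $f$. Let ${\cal Y}$ be the manifold of all free poles and all such $f$. At each end define
\begin{equation}\label{LMschles}
L=(\la^{-\vartheta}g_1)^{1/\kappa},\qquad M=2\kappa\,g_1g_2/L,
\end{equation}
where $\kappa=m-\vartheta$ at infinity and $\kappa=-m-\vartheta$ at zero.

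Read off $u,w,x,y,t$ from the expansions (\ref{LM}) at infinity, allowing the coefficients of $P$ to vary. In the Toda case $u$ and
$y$ are instead read off at zero, from $L=e^{-u}\la+O(\la^2)$ and $M=\ldots-yL^{-2}+O(L^{-1})$. The {\em higher times} are the following
functions on ${\cal Y}$:
\begin{itemize}
\item the coefficients in $M$ at infinity of $L^j$, for $3\leq j\leq2m-1$ (dKP) or $1\leq j\leq2m-1$ (Toda);
\item for Toda, the coefficients in $M$ at zero of $L^{-j}$, for $3\leq j\leq2m+1$;
\item the values $c_j=\langle f,A_jf\rangle(\la_j)$ at the free poles.
\end{itemize}

\begin{theo}\label{th_schles}
Near a generic point of ${\cal Y}$, the functions $x,y,t$ and the higher times form a coordinate system. For fixed values of the
higher times, $u(x,y,t)$ is a solution of the dKP, respectively Toda, equation.
\end{theo}
{\bf Proof.} Define $\theta$ and $\Om$ by (\ref{theta}). In the flat frame at an end, $f$ has components
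$P_1=\la^{-\vartheta}g_1=L^\kappa$ and $P_2=\la^\vartheta g_2$. So
\begin{equation}\label{ends}
\Om=2\,\d P_1\wedge\d P_2=\d L\wedge\d M .
\end{equation}
Near a free pole, $\theta-c_j\,\d\ln(\la-\la_j)$ is holomorphic, and therefore
\begin{equation}\label{poles}
\Om-\d\ln(\la-\la_j)\wedge\d c_j\quad\mbox{is holomorphic}.
\end{equation}
When the higher times are constant, (\ref{ends}) and (\ref{poles}) give the hypotheses of Lemma \ref{recognise}. It is thus enough to
prove the first statement. The number of functions is $2m+\ell$ for dKP and $4m+1+\ell$ for Toda, which in each case is $\dim{\cal Y}$.

The conditions on $f$ allow us to add any vector polynomial of degree at most one. So the equation $\nabla_\la f=0$ at a given regular
point $\la$ has codimension two, and $A_jf(\la_j)=0$ has codimension at least one. For generic $f$, therefore, $\nabla_\la f$ has no zeros away from the poles and ends,
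and has a genuine pole at each free $\la_j$.

At such a point of ${\cal Y}$, let $v$ be a tangent vector which annihilates all the functions in question. By (\ref{poles}) the rational
function $\Om(\p_\la,v)$ is regular at the free poles. By (\ref{ends}) it is $O(\la^{-1})$ at infinity for dKP. For Toda it is
$O(\la^{-2})$ at infinity and $O(\la^{-1})$ at zero. Hence
\[
0=\Om(\p_\la,v)=2\langle\nabla_\la f,\nabla_vf\rangle .
\]
It follows that $\nabla_vf=\rho\,\nabla_\la f$, where $\rho$ is a rational function with no poles outside the ends. At each end this gives
$v(L)=\rho L'$. For dKP we get $\rho=O(\la^{-1})$ at infinity. For Toda, $\rho$ is bounded at infinity and vanishes at zero. In both cases
$\rho=0$, so $\nabla_vf=0$. The residue of this equation at $\la_j$ gives $v(\la_j)=0$, and then $v(f)=0$. Thus $v=0$.
\qed
{\bf Remarks}
\begin{enumerate}
\item The case $\ell=3$ for dKP, or $\ell=2$ for Toda, gives solutions in terms of Painlev\'e VI. Larger $\ell$ gives the Garnier systems.
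\item Given $\kappa$, the series $L$ and $M$ determine $P_1$ and $P_2$ by (\ref{LMschles}), and analytic continuation of these in $\la$ recovers
the monodromy of $\nabla$. So the solution $(L,M)$ of the dispersionless hierarchy retains the Schlesinger monodromy data. We have not shown
that a single function $u(x,y,t)$ does so.
\end{enumerate}

\section{Example}
Take $n=1$ in Theorem \ref{th_main}, so that $f=(p,\la+s)^T$ and there are no constraints. For dKP, with $\ddot q=6q^2+2u$, we obtain
\begin{eqnarray*}
t&=&p^2-2s+q,\\
y&=&qp^2-s^2-\dot qp+2qs+2u,\\
x&=&q^2p^2-\dot qps+qs^2-2p+2us+q^3-\dot q^2/4,\\
w&=&-p+q^3+uq-\dot q^2/4 .
\end{eqnarray*}
This can be checked without the general theory. In the coordinates $(u,p,s)$ the system (\ref{system}) reads
\[
\d w\wedge\d y\wedge\d t=\d x\wedge\d u\wedge\d t,\qquad
\d x\wedge\d w\wedge\d t=\d x\wedge\d y\wedge\d u-u\,\d u\wedge\d y\wedge\d t .
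\]
Using $w_u=q$ and the Painlev\'e equation, both sides of the first identity are found to be
\[
(4q^2p+4up+4qps-2\dot qp^2-2\dot qs-4)\,\d u\wedge\d p\wedge\d s,
\]
and the second identity is verified in the same way.

For Toda, with $a,b,\delta$ given by (\ref{todaentries}), we obtain, up to additive constants in $x$ and $w$,
\[
\begin{array}{ll}
x=p^2-2p-2s-a-2q,\qquad&y=e^{-u}(qs^2+2bps-\delta p^2),\\[3pt]
t=ap^2-s^2-2bp-2qs,&w=-p-a-q .
\end{array}
\]
In both cases a level surface is the image of a plane under three quadratic polynomials, so its degree is at most four.
By Theorem \ref{th_main} the degree is exactly four. These solutions are therefore constant on Steiner quartic surfaces.

\section*{Appendix. The formal parallel endomorphism}
\setcounter{equation}{0}
\setcounter{theo}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thetheo}{A.\arabic{theo}}
The following is the usual formal diagonalisation at a ramified irregular singularity, in the form needed in Section 5.

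\begin{lemma}\label{formal}
Let $\nabla$ be the flat connection built from {\em(\ref{A})}, and let $\la=k^2$. There is a matrix
\[
R=\begin{pmatrix}R_1&R_2\\R_3&-R_1\end{pmatrix},\qquad
R_1=O(k^{-1}),\quad R_2=k^{-1}+O(k^{-3}),\quad R_3=k+O(k^{-1}),
\]
of formal series in odd powers of $k$, with coefficients polynomial in $a,b,c,\delta$, such that $R^2={\bf 1}$ and $\nabla R=0$.
If $r=2$, then the entries of $R-(-\det A)^{-1/2}A$ are $O(k^{-5})$ on the diagonal and $O(k^{-7})$ off it.
\end{lemma}
{\bf Proof.} Two of the three components of $R'=[A,R]$ are
\begin{equation}\label{Rrec}
R_1=\frac{A_{11}R_2-R_2'/2}{A_{12}},\qquad R_3=\frac{A_{21}R_2+R_1'}{A_{12}},
\end{equation}
where $A_{12}=\la^{r-1}(1+c/\la)$. They imply that $R_1$ and $R_3-\la R_2$ are of order at most that of $R_2$. The equation
$R_1^2+R_2R_3=1$ then determines the coefficients of $R_2=k^{-1}(1+O(\la^{-1}))$ recursively, as polynomials in $a,b,c,\delta$.
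Differentiating this equation gives the third component of $R'=[A,R]$.

Put $T=\dot R-[B,R]$. By flatness $T'=[A,T]$, so the entries of $T$ also satisfy (\ref{Rrec}). This gives
$\mbox{tr}(TR)=2kT_2(1+O(\la^{-1}))$. On the other hand $R^2={\bf 1}$ implies $\mbox{tr}(TR)=0$. Hence $T_2=0$, and so $T=0$.

If $r=2$, then (\ref{Rrec}) gives $R_1=O(k^{-3})$. It also shows that $R-(R_2/A_{12})A$ is lower triangular, with diagonal entries $O(k^{-5})$
and remaining entry $O(k^{-7})$. Substituting into $R^2={\bf 1}$ yields $R_2/A_{12}=(-\det A)^{-1/2}(1+O(k^{-8}))$, and the last statement follows.
\qed

\end{document}
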